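# A Chung–Fuchs theorem for step-reinforced random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A step-reinforced random walk repeats a uniformly chosen past step with probability $p$, and otherwise takes a fresh step with law $\mu$. We prove that for $p<1/2$ and every law $\mu$ on $\mathbb R^d$, it is recurrent or transient according as the ordinary $\mu$-walk is. For $p\ge 1/2$, it is transient whenever the support of $\mu$ spans at least two dimensions. This solves the recurrence problem in the plane with no assumption on the steps. In particular it proves a conjecture of Bertoin on walks with finite variance. On the line, for steps attracted to a strictly $\alpha$-stable law with $\alpha>1$, the transition occurs at $p=1/\alpha$.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. with law $\mu$ on $\mathbb R^d$, and fix $p\in(0,1)$. Put $\xi_1=X_1$. At each time $n\ge2$, with probability $p$ let $\xi_n$ be a uniform sample from $\xi_1,\dots,\xi_{n-1}$, and otherwise let $\xi_n=X_n$. All choices are independent. Set
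$$S_n=\xi_1+\dots+\xi_n,\qquad W_n=X_1+\dots+X_n .$$
A walk is *recurrent* if it visits some fixed ball infinitely often almost surely. It is *transient* if its norm tends to infinity almost surely. Since $S$ is not Markovian in general, it is not clear a priori that one of these holds.

### Previous results

Recurrence of the nearest-neighbour model (the elephant random walk) in the plane was studied by Qin [9] and by Curien and Laulin [3]. The best results for general steps are the following.

* Qin [10] considered centred steps whose support spans $\mathbb R^d$. With finite variance, $S$ is transient for $p>1/2$, and recurrent for $d=1$, $p\le1/2$. With a finite moment of order $2+\delta$, the planar walk is recurrent for $p<1/2$ and transient for $p=1/2$.
* Peres and Qin [8] proved transience for $d\ge3$ with no moment assumption, when $\mu$ is not carried by an affine hyperplane.

Bertoin conjectured that centred steps with finite variance give recurrence when $d=2$ and $p<1/2$. The conjecture is recorded after the main theorem of [10], with the comment that it likely requires new techniques.

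### New results

**Theorem 1.** *Let $p<1/2$ and let $\mu$ be any probability measure on $\mathbb R^d$. If $W$ is recurrent, so is $S$. If $W$ is transient, so is $S$.*

**Theorem 2.** *Let $p\ge1/2$. If the linear span of the support of $\mu$ has dimension at least two, then $S$ is transient.*

Thus **a genuinely planar step-reinforced walk is recurrent if $p<1/2$ and $W$ is recurrent, and is transient in every other case.** A centred planar walk with finite variance is recurrent [2], so Bertoin's conjecture follows. Theorem 1 assumes no moments, symmetry or regularity of tails, and it is also new for $d=1$.

**Theorem 3.** *Let $d=1$, and suppose that $W_n/a_n$ converges in law to a nondegenerate $\alpha$-stable law for some constants $a_n>0$. If $\alpha p<1$, then $S$ is recurrent or transient according as $W$ is. If $\alpha p>1$, then $S$ is transient.*

This applies to the one-dimensional shark random swim of Businger [12]. In the recurrent cases of Theorems 1 and 3 we prove more: $S$ visits infinitely often every open set that meets the closed group generated by $\operatorname{supp}\mu$. The cases not treated here are one-dimensional with $p\ge1/2$, namely $\alpha p=1$ and laws outside the hypothesis of Theorem 3.

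### Method

The key idea comes from Bertoin's construction of noise reinforced Lévy processes [1]. The reinforced walk is a sum of i.i.d. steps whose multiplicities have asymptotically the Yule–Simon law. Reinforcement therefore replaces a characteristic exponent $\Psi$ by
$$\Lambda(\theta)=\sum_{k\ge1}\pi_k\Psi(k\theta),\qquad \pi_k=\beta\,\mathrm B(k,1+1/p),\qquad \beta=\frac{1-p}{p}. \tag{1}$$
Here $\pi_k/(1-p)$ is the Yule–Simon law, $\pi_k\asymp k^{-1-1/p}$, and $\sum k\pi_k=1$.

In [1], the tail of $\pi$ is compared with the growth of $\Psi$ at infinity. We make the comparison near zero, and show that $\Lambda$ governs the Green function of $S$ (Section 3). Divergence of that Green function does not by itself imply recurrence. The further ingredient is a maximal inequality for conditional Green functions (Section 4). Theorem 2 rests on the divergence of $\sum k^2\pi_k$ for $p\ge1/2$ (Section 6).

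## 2. Preliminaries

Replace $\mathbb R^d$ by the span of $\operatorname{supp}\mu$, the case $\mu=\delta_0$ being trivial. If $\mu$ is then carried by an affine hyperplane, some linear functional of both walks equals $n$, and both are transient. So we assume from now on that $\mu$ is not carried by an affine hyperplane.

Let $\mathcal F_n$ be generated by the choices and steps up to time $n$. Write
$$Z=e^{i\theta\cdot X},\quad Z_j=e^{i\theta\cdot\xi_j},\quad \varphi=\mathbb EZ,\quad \Psi=1-\varphi,\quad \psi=\operatorname{Re}\Psi=\tfrac12\mathbb E|1-Z|^2 .$$
Throughout, $\theta$ ranges over $\Theta=\{|\theta|\le\delta\}$, where $\delta=\delta(\mu,p)$ is sufficiently small. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\mu$, $p$, and fixed radii and exponents.

Join each index to the index it copies, if any. The components of this forest are the *clusters* [7]. Given the forest,
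$$S_n=\sum_{\mathcal C}|\mathcal C|X_{\mathcal C},$$
where the sum runs over the clusters at time $n$ and the labels $X_{\mathcal C}$ are i.i.d. with law $\mu$.

**Lemma 4.**

(a) *On $\Theta$ we have $|\theta|^2\lesssim1-|\varphi|^2\asymp\psi$.*

(b) *Uniformly in $n\ge1$ and $k\ge0$, $\ |\mathbb E[e^{i\theta\cdot(S_{n+k}-S_n)}\mid\mathcal F_n]|\lesssim e^{-ck\psi}$.*

(c) *Let $q\ge1$. At time $n\ge2$, $\mathbb E\sum|\mathcal C|^q$ is $O(n)$ if $pq<1$, and $O(n\log n)$ if $pq=1$. If $2\le q<1/p$ and $\mathbb Ef(X)=0$, then*
$$\mathbb E\Big|\sum_{j\le n}f(\xi_j)\Big|^q\lesssim\big(n\mathbb E|f(X)|^2\big)^{q/2}+n\mathbb E|f(X)|^q. \tag{2}$$

*Proof.* (a) We have $1-|\varphi|^2=\mathbb E[1-\cos\theta\cdot(X_1-X_2)]\gtrsim|\theta|^2$ and $2\psi=1-|\varphi|^2+|\Psi|^2$. Integrate $|\Psi|^2\le2|1-Z|^2+2|Z-\varphi|^2$ over an event $\{|X|\le a\}$ of probability at least $1/2$. This gives $|\Psi|^2\lesssim|\theta|^2+1-|\varphi|^2$.

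(b) We use isolated vertices, as in [8]. Let $I$ count the indices in $(n,n+k]$ that are singleton clusters at time $n+k$. The modulus in question is at most $\mathbb E|\varphi|^I$. Index $i$ is counted with probability
$$(1-p)\prod_{l=i}^{n+k-1}(1-p/l)\ge(1-p)\frac{i-1}{n+k-1},$$
so $\mathbb EI\ge(1-p)k/2$. Changing one of the $k$ independent choices changes $I$ by at most $2$. The bounded differences inequality gives $\mathbb P(I\le(1-p)k/4)\le e^{-ck}$. Now apply (a).

(c) The quantity $m_n=\mathbb E\sum\Gamma(|\mathcal C|+q)/\Gamma(|\mathcal C|)$ satisfies
$$m_{n+1}=(1+pq/n)m_n+(1-p)\Gamma(1+q),$$
which gives the first claim. For (2), apply Rosenthal's inequality given the forest, and use $(\sum|\mathcal C|^2)^{q/2}\le n^{q/2-1}\sum|\mathcal C|^q$. ∎

**Test functions.** Write $\hat\kappa(x)=\int\kappa(\theta)e^{i\theta\cdot x}d\theta$. Let $\kappa=h*h$, where $h$ is a smooth even probability density with small support. Then $0\le\hat\kappa\le1$.

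Taking the support small enough and multiplying by a constant, we get for each $r$ a smooth $\kappa_r\ge0$, supported in $\Theta$, with $\hat\kappa_r\ge\mathbf 1_{\{|x|\le r\}}$.

Next fix one such $\kappa$, and fix $r_0$ so large that $\kappa_-=\kappa+r_0^{-2}\Delta\kappa$ is positive at $0$. Then
$$\hat\kappa_-(x)=(1-|x|^2/r_0^2)\hat\kappa(x)\le\mathbf 1_{\{|x|\le r_0\}}.$$

**The ordinary Green function.** For $0<\lambda\le1/2$ put
$$s=1-\lambda,\qquad T=\frac1{\lambda+|\Psi|},\qquad w=1-s\varphi,\qquad G(\lambda)=\int_\Theta(\lambda+\psi)T^2\,d\theta .$$
Then $|w|\asymp1/T$ and $\operatorname{Re}(1/w)\asymp(\lambda+\psi)T^2$. Outside any neighbourhood of $\theta=0$, $T$ is bounded uniformly in $\lambda$. The test functions therefore give
$$cG(\lambda)-C\le\sum_{k\ge0}s^k\,\mathbb P(|W_k|\le r_0)\le CG(\lambda). \tag{3}$$
The middle term is at least $1$, so it is comparable to $G(\lambda)$. Hence $G(t)\lesssim G(\lambda)$ for $\lambda\le t\le1/2$. By [2], $G(\lambda)\to\infty$ as $\lambda\to0$ if $W$ is recurrent, and $G$ is bounded if $W$ is transient.

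**Lemma 5.** *Fix $a\in(0,1)$, and let $\omega_N=\min(N/T,T/N)$. Uniformly in $N\ge1$ and $\lambda$,*
$$\int_\Theta T\omega_N^a\,d\theta\lesssim G(\lambda),\qquad \int_\Theta T^{1-a}d\theta\lesssim N+N^{-a}G(\lambda).$$

*Proof.* For $\lambda\le t\le1/2$, the set $\{T\ge1/t\}$ has measure at most $4tG(t)\lesssim tG(\lambda)$. For $t<\lambda$ it is empty, and for $t>1/2$ the bound $O(tG(\lambda))$ is trivial. So $\int_{\{2^i\le T<2^{i+1}\}}T\,d\theta\lesssim G(\lambda)$ for every $i$. Summing geometric series gives both claims. ∎

## 3. The Green function of the reinforced walk

Define
$$R_n=\sum_{k\ge0}s^k\,\mathbb E[e^{i\theta\cdot(S_{n+k}-S_n)}\mid\mathcal F_n].$$

### 3.1 An exact formula

The following computation is in the spirit of analytic urn theory [5]. See [6] for related generating functions for the elephant random walk.

Let $\zeta=(\zeta_1,\dots,\zeta_n)$ have entries in the closed unit disc. Continue this list by the reinforcement rule, with fresh values distributed as $Z$. Let $a_k(\zeta)$ be the expected product of the next $k$ entries, and put
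$$\Phi_n(z;\zeta)=\sum_{k\ge0}\binom{n+k-1}{k}a_k(\zeta)z^k,\qquad |z|<1.$$
Since $|a_k|\le1$, we have $|\Phi_n|\le(1-|z|)^{-n}$. Write $\Phi_n(z)$ when $\zeta_j=Z_j$ for all $j$. The beta integral gives, for $n\ge2$,
$$R_n=(n-1)\int_0^1(1-x)^{n-2}\Phi_n(sx)\,dx. \tag{4}$$

For $|v|<1$ let $L(v)=\mathbb E\log(1-vZ)$. Logarithms and powers are principal.

**Lemma 6.** *There is an analytic function $u$ on the unit disc with $u(0)=0$, $u'=pe^{-\beta L(u)}$ and $1-|u(z)|\ge(1-|z|)^p$. With $J=e^{L(u)/p}$,*
$$\Phi_n(z;\zeta)=\prod_{j=1}^nK(z,\zeta_j),\qquad K(z,\zeta)=\frac{u'}{p(1-\zeta u)}=\frac{e^{L(u)}}{J\,(1-\zeta u)}. \tag{5}$$

*Proof.* Conditioning on the next entry gives
$$\partial_z\Phi_n(z;\zeta)=\sum_{j=1}^n\Big(p\zeta_j\Phi_{n+1}(z;\zeta,\zeta_j)+(1-p)\mathbb E[Z\Phi_{n+1}(z;\zeta,Z)]\Big).$$
Together with $\Phi_n(0;\zeta)=1$, these equations determine all Taylor coefficients.

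Solve the differential equation for $u$ near $0$. Then $K(0,\zeta)=1$ and
$$\partial_z\log K(z,\zeta)=p\zeta K(z,\zeta)+(1-p)\mathbb E[ZK(z,Z)].$$
So the products in (5) satisfy the same equations, and (5) holds near $0$.

In particular $u'=p\Phi_1(\cdot\,;0)$, which extends $u$ to the unit disc. By analytic continuation,
$$1-\zeta u(z)=\exp\Big(-p\zeta\int_0^z\Phi_1(y;\zeta)\,dy\Big)\qquad(|\zeta|\le1).$$
The right side has modulus at least $(1-|z|)^p$. Since $\zeta$ is arbitrary, $1-|u|\ge(1-|z|)^p$. All the identities now extend to the disc. ∎

### 3.2 The Yule–Simon exponent

We use a low-frequency analogue of the admissibility condition in [1].

**Condition (A).** There is $\gamma\ge1$ with $p\gamma<1$ such that, on $\Theta$ and for all $k\ge1$,
$$|\Psi(k\theta)|\lesssim k^\gamma|\Psi(\theta)|,\qquad|\theta|^\gamma\lesssim|\Psi|,\qquad|\Lambda|\asymp|\Psi|,\qquad\operatorname{Re}\Lambda\asymp\psi .$$

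*If $p<1/2$, then (A) holds with $\gamma=2$ for every $\mu$.* Indeed, $|1-Z^k-k(1-Z)|\le\binom k2|1-Z|^2$, so $|\Psi(k\theta)-k\Psi(\theta)|\le k^2\psi$. Since $\sum k\pi_k=1$ and $\sum k^2\pi_k<\infty$, we get $|\Lambda-\Psi|\lesssim\psi$. Also $\operatorname{Re}\Lambda\ge\pi_1\psi$. These facts and Lemma 4(a) give (A).

**Lemma 7.** *Assume (A). Put $\varepsilon=1-p\gamma$, $D=1-z+\Lambda$ and $\rho=1-z+|\Psi|$, so that $|D|\asymp\rho$. Uniformly in $z\in[0,1)$ and $\theta\in\Theta$, we have $1-|u|\asymp\rho^p$, and each of the ratios*
$$\frac{1-u}{D^p},\qquad\frac{e^{L(u)}}{D^p},\qquad\frac JD$$
*equals $1+O(|\Psi|^\varepsilon)$.*

*Proof.* Write $L(v)=\log(1-v)+A(v)$, where $A(v)=\sum_k\Psi(k\theta)v^k/k$. By (A),
$$|A(v)|\lesssim|\Psi|(1-|v|)^{-\gamma}.$$
The differential equation for $u$, and termwise integration of $A$, give respectively
$$z=\frac1p\int_0^{u(z)}(1-v)^\beta e^{\beta A(v)}dv,\qquad \frac\beta p\int_0^1(1-v)^\beta A(v)\,dv=\Lambda. \tag{6}$$

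Fix a small $\eta=\eta(p)>0$. Suppose that at some $z$
$$|(1-u)/D^p-1|\le\eta. \tag{7}$$
Since $\operatorname{Re}D>0$, we then have $|\arg(1-u)|\le(1+p)\pi/4<\pi/2$ and $|1-u|\asymp\rho^p$.

It follows that $1-|u|\asymp\rho^p$. When $|1-u|$ is below a small constant, this comes from the bound on the argument. Otherwise $1-z$ is bounded below, because $\delta$ is small, and we use $1-|u|\ge(1-z)^p$.

Consequently $|1-v|\asymp1-|v|$ on the triangle with vertices $0,u,1$. On the segment $[0,u]$ we have $|A|\lesssim|\Psi|\rho^{-p\gamma}\le|\Psi|^\varepsilon$, and so $e^{\beta A}=1+\beta A+O(|A|^{1+\varepsilon})$.

Since $p\gamma(1+\varepsilon)<1$, we have $\beta-\gamma(1+\varepsilon)>-1$. The remainder therefore contributes $O(|\Psi|^{1+\varepsilon})$ to the first integral in (6). Moreover,
$$\Big|\int_u^1(1-v)^\beta A(v)\,dv\Big|\lesssim|\Psi|\,|1-u|^{1/p-\gamma}\asymp|\Psi|\rho^\varepsilon .$$
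Cauchy's theorem and (6) now give
$$(1-u)^{1/p}=D+O(|\Psi|\rho^\varepsilon)=D\,(1+O(|\Psi|^\varepsilon)).$$

Thus the left side of (7) is in fact $O(|\Psi|^\varepsilon)$, which is at most $\eta/2$ for small $\delta$. Inequality (7) holds at $z=0$, so by continuity it holds on all of $[0,1)$. The other two ratios follow from $e^{L(u)}=(1-u)e^{A(u)}$ and $J=(1-u)^{1/p}e^{A(u)/p}$. ∎

**Proposition 8.** *Assume (A). If $W$ is transient, so is $S$. If $W$ is recurrent, there is a deterministic $c_0>0$ such that for every $m\ge2$, almost surely,*
$$\liminf_{\lambda\to0}\frac1{G(\lambda)}\sum_{k\ge0}s^k\,\mathbb P(|S_{m+k}|\le r_0\mid\mathcal F_m)\ge c_0. \tag{8}$$

*Proof.* In this proof the constants in $O(\cdot)$ may depend on $m$ and $\xi_1,\dots,\xi_m$. Put $a=\varepsilon/\gamma=1/\gamma-p$.

For $j\le m$ we have $1-Z_j=O(|\theta|)=O(|\Psi|^{1/\gamma})$. Since $1-|u|\gtrsim|\Psi|^p$, this gives $(1-u)/(1-Z_ju)=1+O(|\Psi|^a)$. By (5) and Lemma 7,
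$$\Phi_m(z)=D^{-m}(1+O(|\Psi|^a)).$$
Insert this in (4). The main term integrates to $(1+\Lambda)^{1-m}/(\lambda+\Lambda)$. As $1-x\le\rho(sx)$, the error is
$$O\Big(|\Psi|^a\int_0^1\rho(sx)^{-2}dx\Big)=O(T^{1-a}).$$
Also $e^{i\theta\cdot S_m}=1+O(|\Psi|^a)$. Therefore
$$e^{i\theta\cdot S_m}R_m=\frac1{\lambda+\Lambda}+O(T^{1-a}). \tag{9}$$
By (A), the real part of the main term is comparable to $(\lambda+\psi)T^2$, with deterministic constants that do not depend on $m$.

If $G$ is bounded, integrate (9) against $\kappa_r$ and use Lemma 5. We get $\sum_k\mathbb P(|S_{m+k}|\le r\mid\mathcal F_m)<\infty$ almost surely for every $r$, so $S$ is transient.

If $G\to\infty$, integrate (9) against $\kappa_-$. The main term contributes at least $c_0G-C$. By Lemma 5 the error contributes $o(G)$. ∎

## 4. A maximal inequality

Put
$$H_n=\sum_{k\ge0}s^k\,\mathbb P(|S_{n+k}-S_n|\le2r_0\mid\mathcal F_n).$$

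**Proposition 9.** *Suppose that $p<1/2$, or that $|\Psi|\lesssim\psi$ on $\Theta$. Then there is $\chi>1$ such that, uniformly in $\lambda$,*
$$\Big\|\sup_{n\ge2}H_n\Big\|_{L^\chi}\lesssim G(\lambda).$$

*Proof.* We have $H_n\le\int\kappa_{2r_0}\operatorname{Re}R_n\,d\theta$. Let $c_1>0$ be a small constant. Where $(\lambda+\psi)T\ge c_1$, Lemma 4(b) gives
$$|R_n|\lesssim(\lambda+\psi)^{-1}\lesssim(\lambda+\psi)T^2.$$
If $|\Psi|\lesssim\psi$, this covers all $\theta$ when $c_1$ is small, and we are done. (This case already suffices for Bertoin's conjecture.)

Now let $p<1/2$ and $(\lambda+\psi)T<c_1$. Here the imaginary part of $\Psi$ dominates, and we must use the oscillation in (4). Fix
$$2<q<1/p,\qquad1-1/q<b<1-p,\qquad1<\chi<\min(2,q/2).$$

**Step 1: a differential identity.** For $0\le z\le s$ set
$$I(z)=\frac{n-1}s\Big(1-\frac zs\Big)^{n-2}\Phi_n(z),\qquad U(z)=\Big(1-\frac zs\Big)^{n-1}J(z)\Phi_n(z).$$
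Then $R_n=\int_0^sI\,dz$, $U(0)=1$ and $U(s)=0$.

Since $K=\Phi_1$, we have $(1-z/s)|K|\le1$. Lemma 7 gives $|JK|\lesssim1$. Hence $|U|\lesssim1$, uniformly in $n$.

Let $h_z(\zeta)=\zeta/(1-\zeta u(z))$ and $\bar h_z=h_z-\mathbb Eh_z(Z)$. We have
$$L'(u)=-\mathbb Eh_z(Z),\qquad L''(u)=-\mathbb E[h_z(Z)^2],\qquad Ju'=pe^{L(u)}.$$
Differentiating $J$ and (5), we find
$$J'=L'(u)e^{L(u)},\qquad J''=-\mathbb E[\bar h_z(Z)^2]\,e^{L(u)}u',\qquad\frac{\Phi_n'}{\Phi_n}=-n\frac{J'}J+u'\sum_{j\le n}\bar h_z(Z_j).$$
Since $U=I\,(s-z)J/(n-1)$, it follows that
$$-U'=IV,\qquad V=V_0+V_1, \tag{10}$$
where
$$V_0=J+(s-z)J',\qquad V_1=-\frac1{n-1}\sum_{j\le n}g_z(Z_j),\qquad g_z=p(s-z)e^{L(u)}\bar h_z .$$

**Step 2: the variation of $V$.** Lemma 7 gives $|e^{L(u)}|\asymp\rho^p$, $|u'|\asymp\rho^{p-1}$ and $|h_z|\lesssim\rho^{-p}$. Also $s-z\le\rho$, $\partial_zh_z=u'h_z^2$, and
$$|h_z(\zeta)-h_z(1)|=\frac{|1-\zeta|}{|1-\zeta u||1-u|}\lesssim|1-\zeta|\rho^{-2p}.$$
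Hence $|J''|\lesssim\psi\rho^{-1-2p}$.

Now $V_0(0)=1-s\varphi=w$ and $V_0'=(s-z)J''$. Because $2p<1$, the total variation of $V_0$ on $[0,s]$ is $O(\psi)$. Choose $c_1$ so small that this variation is at most $|w|/4$.

By the same bounds, the $z$-derivative of $p(s-z)e^{L(u)}(h_z(\zeta)-h_z(1))$ is $O(|1-\zeta|\rho^{-p})$. Centring this function gives $g_z$. So $\partial_zg_z(Z)$ is centred, and
$$\mathbb E|\partial_zg_z(Z)|^l\lesssim\psi\,(s-z)^{-pl},\qquad l\in\{2,q\}.$$
Define
$$Q_n=\int_0^s\Big|\sum_{j\le n}\partial_zg_z(Z_j)\Big|\Big(1-\frac zs\Big)^{-b}dz .$$
Whenever $\mathbb Ef(Z)=0$,
$$\mathbb E\Big[\sum_{j\le n+1}f(Z_j)\,\Big|\,\mathcal F_n\Big]=\Big(1+\frac pn\Big)\sum_{j\le n}f(Z_j).$$
Thus $Q_n$ is a nonnegative submartingale. Apply Doob's inequality, Minkowski's inequality and (2). Since $p+b<1$, we get
$$\mathbb E\max_{n\le2N}Q_n^l\lesssim N\psi+(N\psi)^{l/2},\qquad l\in\{2,q\}. \tag{11}$$

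**Step 3: a pathwise bound.** Introduce the variable $t=(n-1)z/(s-z)\in[0,\infty)$. The bound $|\Phi_n|\le(1-z/s)^{-n}$ says that $|I|\,dz\le dt$.

Since $V_1(s)=0$, both $|V_1(z)|$ and the variation of $V_1$ on $[z,s]$ are at most
$$F_n(t)=\frac{Q_n}{n-1}\Big(\frac{n-1}{n-1+t}\Big)^b.$$
Put $y_n=TF_n(T)$, and fix a constant $c_2>0$ such that $c_2/T\le|w|/4$ always.

Suppose $F_n(t_0)\le c_2/T$, and let $z_0$ correspond to $t_0$. Then $|V-w|\le|w|/2$ on $[z_0,s]$. By (10) and integration by parts,
$$\int_{z_0}^sI\,dz=\frac{U(z_0)}{V(z_0)}-\int_{z_0}^s\frac{UV'}{V^2}dz=\frac{U(z_0)}w+O\big(T^2(\psi+F_n(t_0))\big). \tag{12}$$

If $y_n\le c_2$, take $t_0=T$. For $t\le T$ we have $F_n(t)\le F_n(T)(T/t)^b$, so $\int_0^TF_n\,dt\lesssim y_n$. By (10) again,
$$\int_0^{z_0}I\,dz=\frac{1-U(z_0)}w-\frac1w\int_0^{z_0}I\,(V-w)\,dz=\frac{1-U(z_0)}w+O(\psi T^2+Ty_n).$$
Adding (12) gives $R_n=1/w+O(\psi T^2+Ty_n)$.

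If $y_n>c_2$, choose $t_0$ with $F_n(t_0)=c_2/T$. Then $t_0\lesssim(n+T)y_n^{1/b}$, and (12) gives $|R_n|\le t_0+O(T)$.

Since $1/b<2<q/\chi$, in both cases
$$\operatorname{Re}R_n\lesssim(\lambda+\psi)T^2+Ty_n+(n+T)y_n^{q/\chi}. \tag{13}$$

**Step 4: summing over scales.** For $N=2,4,8,\dots$ let $y_N^*=\max_{N\le n<2N}y_n$. Set $y_N^*=0$ at the frequencies where $(\lambda+\psi)T\ge c_1$. Using (11) and $\psi T\le1$, for $l\in\{2,q\}$ we obtain
$$\mathbb E(y_N^*)^l\lesssim\begin{cases}\psi T\,\omega_N^{1-l(1-b)},&N\le T,\\ \psi T\,\omega_N^{l/2},&N>T.\end{cases}$$
Consider the two choices
$$(e_N,\nu)=(y_N^*,\,2)\qquad\text{and}\qquad(e_N,\nu)=\big((1+N/T)(y_N^*)^{q/\chi},\,\chi\big).$$
We have $q(1-b)<1$ and $\chi<q/2$. So for both choices $\mathbb Ee_N^\nu\lesssim\psi T\omega_N^{2a}$ for a small $a>0$. Hölder's inequality and Lemma 5 give
$$\mathbb E\Big(\int Te_N\,d\theta\Big)^\nu\le\Big(\int T\omega_N^{a/(\nu-1)}d\theta\Big)^{\nu-1}\int T\omega_N^{-a}\,\mathbb Ee_N^\nu\,d\theta\lesssim G^{\nu-1}\int\psi T^2\omega_N^a\,d\theta .$$
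The sum of $\omega_N^a$ over dyadic $N$ is bounded. Therefore $\mathbb E\sup_N(\int Te_N\,d\theta)^\nu\lesssim G^\nu$. Together with (13), this proves the proposition. ∎

## 5. Proofs of Theorems 1 and 3

### Proof of Theorem 1

Condition (A) holds, so Proposition 8 settles the transient case.

Let $W$ be recurrent. Fix $m_0\ge2$ and let $E=\{|S_n|>r_0\text{ for all }n\ge m_0\}$. Given $\eta>0$, choose $m\ge m_0$ and $E'\in\mathcal F_m$ with $\mathbb P(E\triangle E')<\eta$. Let $\tau$ be the first $n\ge m$ with $|S_n|\le r_0$. Then $\tau=\infty$ on $E$. By Hölder's inequality and Proposition 9,
$$\mathbb E\Big[\mathbf 1_{E'}\sum_ks^k\mathbf 1_{\{|S_{m+k}|\le r_0\}}\Big]\le\mathbb E[\mathbf 1_{E'\cap\{\tau<\infty\}}H_\tau]\le\mathbb E\Big[\mathbf 1_{E'\setminus E}\sup_nH_n\Big]\le C\eta^{1-1/\chi}G(\lambda).$$
Divide by $G(\lambda)$ and let $\lambda\to0$. Fatou's lemma and (8) give $c_0\mathbb P(E')\le C\eta^{1-1/\chi}$. Neither constant depends on $m$ or $\eta$, so $\mathbb P(E)=0$. Thus $S$ is recurrent.

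Finally, let $\mathbb G$ be the closed group generated by $\operatorname{supp}\mu$, and let $O$ be an open set meeting $\mathbb G$. The recurrent walk $W$ reaches $O$ from every point of $\mathbb G$ [2]. By compactness, there are $k_0$ and $c>0$ such that, from any $x\in\mathbb G$ with $|x|\le r_0$, it does so within $k_0$ steps with probability at least $c$. Given any past, the next $k_0$ steps of $S$ are all fresh with probability $(1-p)^{k_0}$. By the conditional Borel–Cantelli lemma, $S$ visits $O$ infinitely often. ∎

### Proof of Theorem 3

The functions $n\Psi(\theta/a_n)$ converge locally uniformly to a stable exponent with real part $c|\theta|^\alpha$, where $c>0$, and $a_{n+1}/a_n\to1$. Hence $|\Psi|\asymp\psi$ near $0$, and $\psi$ is regularly varying at $0$ with index $\alpha$.

*Suppose $\alpha p<1$.* Choose $\gamma\in(\max(1,\alpha),1/p)$. Then $|\theta|^\gamma\lesssim\psi$. Potter's bounds give $|\Psi(k\theta)|\lesssim k^\gamma\psi(\theta)$ when $k|\theta|\le\delta$. When $k|\theta|>\delta$, the same bound follows from $|\Psi|\le2$. So $\pi_1\psi\le\operatorname{Re}\Lambda\le|\Lambda|\lesssim\psi$, and (A) holds. Propositions 8 and 9 apply, and the proof of Theorem 1 goes through unchanged.

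*Suppose $\alpha p>1$.* Then $\mathbb EX=0$, and $\mathbb E|X|^\gamma<\infty$ for some $\gamma\in(1/p,\alpha)$. The process $S_n/\prod_{j<n}(1+p/j)$ is a martingale. Each $\xi_j$ has law $\mu$, so the $n$-th increment of this martingale has $L^\gamma$ norm $O(n^{-p})$. Since $1<\gamma<2$ and $p\gamma>1$, Burkholder's inequality shows that the martingale is bounded in $L^\gamma$. Hence $S_n/n^p$ converges almost surely to some $S_*$.

Embed the forest in continuous time by letting each index reproduce at rate $1$. The population is a Yule process of rate $1$, and each cluster is a Yule process of rate $p$. So the size of the $i$-th cluster, divided by $n^p$, tends to some $b_i>0$.

Given the forest, for every $m$ the variable $S_*$ is the sum of $\sum_{i\le m}b_iX_{\mathcal C_i}$ and an independent variable. By the Kolmogorov–Rogozin inequality [4], every atom of this sum has mass $O(m^{-1/2})$. Thus $S_*\ne0$ almost surely, and $S$ is transient. ∎

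## 6. Proof of Theorem 2

By a linear projection and the reduction in Section 2, we may assume that $d=2$ and that $\mu$ is not carried by an affine line. Fix $r>0$. For large $N=2^\ell$ put
$$M=\lfloor N^{1/10}\rfloor,\quad\sigma=\mathbb E[|X|^2;|X|\le N^{1/5}],\quad\bar\sigma=\mathbb E[|X|^2\wedge N],\quad v=\mathbb E[X;|X|\le\sqrt N].$$
By the Borel–Cantelli lemma, it suffices to show that
$$P_\ell=\mathbb P(|S_n|\le r\text{ for some }N<n\le2N)$$
is summable in $\ell$.

**Lemma 10.** *Let $p\ge1/2$ and $N\le n\le2N$. Outside a set of forests of probability $O(e^{-cN^{1/3}})$, the following holds. If $\Xi$ is obtained from $S_n=\sum|\mathcal C|X_{\mathcal C}$ by omitting at most $M$ clusters, chosen as a function of the whole forest, then*
$$\sup_x\mathbb P(|\Xi-x|\le r\mid\text{forest})\lesssim\Big(N\sqrt\sigma\sum_{k\le M}k^2\pi_k\Big)^{-1}. \tag{14}$$

*Proof.* Let $\nu_k(j)$ be the number of clusters of size $k$ at time $j$, and put $e_k(j)=\nu_k(j)-j\pi_k$. From (1),
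$$(1+pk)\pi_k=p(k-1)\pi_{k-1}+(1-p)\mathbf 1_{\{k=1\}}.$$
Consequently
$$\mathbb E[e_k(j+1)\mid\mathcal F_j]=\Big(1-\frac{pk}j\Big)e_k(j)+\frac{p(k-1)}je_{k-1}(j).$$
For $j\ge M$, the right side is a deterministic linear map of $(e_k)_{k\le M}$ of $\ell^1$ operator norm at most $1$. The martingale differences have $\ell^1$ norm at most $4$, and the vector at time $M$ has norm at most $2M$.

Iterate the recursion and apply Azuma's inequality. Outside an event of probability $O(e^{-cN^{1/3}})$, we get $|e_k(n)|\le2M+N^{2/3}$ for all $k\le M$. Since $N\pi_k\gtrsim Nk^{-3}\ge N^{7/10}$, at least $N\pi_k/2$ clusters of each size $k\le M$ then remain in $\Xi$.

Using $\kappa_r$, the left side of (14) is at most a constant times
$$\int_\Theta\exp\Big(-\frac N4\sum_{k\le M}\pi_k(1-|\varphi(k\theta)|^2)\Big)d\theta .$$
The region $|\theta|>N^{-1/3}$ contributes $O(e^{-cN^{1/3}})$, by the term $k=1$.

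On the remaining region, $k|\theta|\le N^{-1/5}$. By Lemma 4(a),
$$1-|\varphi(k\theta)|^2\gtrsim k^2\,\mathbb E[(\theta\cdot X)^2;|X|\le N^{1/5}].$$
The expectation is a quadratic form in $\theta$ with trace $\sigma$ and smallest eigenvalue bounded below. Its determinant is therefore at least $c\sigma$, and Gaussian integration gives (14). ∎

If $p>1/2$, then $\sum_{k\le M}k^2\pi_k$ grows like a power of $N$. A union bound shows that $P_\ell$ is summable.

From now on $p=1/2$, so $\sum_{k\le M}k^2\pi_k\asymp\ell$. Each $\ell$ falls into at least one of four cases.

**Case 1: $\sigma\ge\ell^{1/4}$.** Lemma 10 and a union bound give $P_\ell\lesssim\ell^{-9/8}$.

**Case 2: $\bar\sigma\ge\ell^4$.** By Lemma 4, for $N\le n\le2N$,
$$\mathbb P(|S_n|\le r)\lesssim\int_{\mathbb R^2}e^{-cN|\theta|^2-cN\psi(\theta)}d\theta.$$
Following Esseen [4], apply Jensen's inequality with the probability measure $(|x|^2\wedge N)\mu(dx)/\bar\sigma$. Then rescale $\theta$ by $\sqrt N$, integrate in the direction orthogonal to $x$, and write $a=|x|/\sqrt N$. This bounds the integral by
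$$\frac CN\sup_{a>0}\int_{\mathbb R}\exp\Big(-ct^2-c\bar\sigma\frac{1-\cos at}{a^2\wedge1}\Big)dt .$$
The factor involving $\bar\sigma$ has integral $O(\bar\sigma^{-1/2})$ over any unit interval, uniformly in $a$. Hence $P_\ell\lesssim\bar\sigma^{-1/2}\le\ell^{-2}$.

**Case 3: $\bar\sigma<\ell^4$ and $|v|\ge N^{-1/4}$.** Let $f_n=\mathbb Ee^{i\theta\cdot S_n}$ and $F=\sum_{N<n\le2N}f_n$. Then $P_\ell\lesssim\int_\Theta|F|\,d\theta$. By Lemma 4, the region $|\theta|>\ell/\sqrt N$ contributes $O(Ne^{-c\ell^2})$.

On the disc $|\theta|\le\ell/\sqrt N$, Taylor's formula gives
$$\psi\le|\Psi+i\theta\cdot v|\lesssim\bar\sigma(|\theta|^2+1/N)\lesssim\ell^6/N. \tag{15}$$
Conditioning on $\mathcal F_n$ gives
$$\Psi f_n=f_n-f_{n+1}+\frac pn\,\mathbb E\Big[e^{i\theta\cdot S_n}\sum_{j\le n}(Z_j-\varphi)\Big].$$
By Lemma 4(c), the inner sum has second moment $O(\psi N\ell)$. Summing over $n$ yields $|\Psi F|\lesssim1+\sqrt{\psi N\ell}\lesssim\ell^4$.

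The part of the disc where $|\theta\cdot v|\le N^{-7/8}$ has area $O(\ell N^{-9/8})$, and there $|F|\le N$. On the rest of the disc, (15) gives $|\Psi|\gtrsim N^{-7/8}$, so $|F|\lesssim\ell^4N^{7/8}$. Altogether $P_\ell\lesssim\ell^6N^{-1/8}$.

**Case 4: $\sigma<\ell^{1/4}$, $\bar\sigma<\ell^4$ and $|v|<N^{-1/4}$.** We compare $S$ with $W$ on short time windows. Comparisons on time windows are also used for the elephant random walk in [11].

The mean of $X$ truncated at $N^{1/5}$ has norm at most $|v|+\bar\sigma N^{-1/5}$. Also $\mathbb P(|X|>N^{1/5})\le\bar\sigma N^{-2/5}$. Hence $1/M+|\Psi|\lesssim\sigma|\theta|^2$ for $M^{-1/2}\le|\theta|\le\delta$. Since $\psi\gtrsim|\theta|^2$,
$$G(1/M)\gtrsim\sigma^{-2}\log M\gtrsim\ell^{1/2}.$$
With $s=1-1/M$, the strong Markov property of $W$ gives
$$\sum_ks^k\mathbb P(|W_k-x|\le2r+r_0)\ge s^M\,\mathbb P\Big(\min_{i\le M}|W_i-x|\le2r\Big)\sum_ks^k\mathbb P(|W_k|\le r_0).$$
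Integrate over $x$ and use (3). Writing $B(x,r)$ for the closed ball, we get
$$\mathbb E\operatorname{area}\bigcup_{i\le M}B(W_i,2r)\lesssim M\ell^{-1/2}. \tag{16}$$

Fix $m\in[N,2N]$ and consider the window $(m,m+M]$. Let $C_*$ be the largest cluster size at time $m$. By Lemma 4(c), $\mathbb EC_*\lesssim\sqrt{N\ell}$.

Until two indices of the window fall in the same cluster, the clusters meeting the window have total size at most $M(C_*+1)$. Such a coincidence therefore has probability at most
$$M^2\,\mathbb E(C_*+1)/m\lesssim N^{-1/4}.$$
Given a forest with no coincidence, the steps in the window are i.i.d. with law $\mu$. So (16) also holds with $S_{m+i}-S_m$ in place of $W_i$.

Let $\Xi$ be the contribution to $S_m$ of the clusters that receive no index in the window. At most $M$ clusters are omitted. Given the forest, $\Xi$ is independent of $(S_{m+i}-\Xi)_{0\le i\le M}$. If $|S_{m+i}|\le r$, then
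$$B(\Xi,r)\subset B(\Xi-S_{m+i},2r).$$
Condition on the forest and on $(S_{m+i}-\Xi)_{0\le i\le M}$, and integrate (14) over $x$ in the union of the larger balls. Taking expectations gives
$$\mathbb P\Big(\min_{1\le i\le M}|S_{m+i}|\le r\Big)\lesssim\frac{\mathbb E\operatorname{area}\bigcup_{i\le M}B(S_{m+i}-S_m,2r)}{N\ell}+e^{-cN^{1/3}}\lesssim\frac M{N\ell^{3/2}} .$$
Covering $(N,2N]$ by $O(N/M)$ windows yields $P_\ell\lesssim\ell^{-3/2}$.

In every case $P_\ell\lesssim\ell^{-9/8}$, which is summable. Since $r$ was arbitrary, $|S_n|\to\infty$ almost surely. ∎
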